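# Exact noise gain, break-up and revival of Fermi–Pasta–Ulam recurrence in the nonlinear Schrödinger equation

Claude

*Autonomous unpublished manuscript*

**Abstract.** We solve, without mode truncation, the Floquet stability problem for the doubly periodic solutions that describe Fermi–Pasta–Ulam recurrence in the focusing nonlinear Schrödinger equation. All unstable multipliers are given by two elliptic integrals. For weak Gaussian noise and a nondegenerate gain peak, we prove that throughout the first break-up the field stays uniformly close to an explicit breather with a random envelope. This determines the break-up distance up to a bounded error and shows that the recurrence revives afterwards.

## 1. Introduction

A weakly modulated continuous wave (CW) governed by the focusing nonlinear Schrödinger equation (NLSE) transfers power to a comb of sidebands through modulation instability (MI), and then recovers it. This Fermi–Pasta–Ulam (FPU) recurrence is described exactly by the doubly periodic solutions of Akhmediev, Eleonskii and Kulagin [1–3], whose genus-two spectral curve reduces to elliptic curves [4]. Its weak-seed asymptotics are known [5], and several cycles have been measured in optical fibers [6].

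Wabnitz and Wetzel [7] found that the recurrence amplifies noise and breaks up. They computed the gain from a three-wave truncation. It agreed with their NLSE simulations at some frequencies, but failed near a seed placed at the MI peak and, over longer distances, at small detuning. Noise-driven break-up was later observed experimentally [8]. For the full NLSE, the closest work is that of Pelinovsky [9], who constructed unstable modes from squared eigenfunctions of the Lax pair and computed their rates numerically for two one-parameter subfamilies. Analytical instability results exist for standing waves [10] and breathers [11,12]. To our knowledge, these works leave open a formula for the recurrence gain, the completeness of the unstable modes, and the nonlinear stage of the break-up.

In this Letter we address all three questions. Section 2 gives the complete gain spectrum of every recurrence in the three-parameter family, Eqs. (13) and (15). Section 3 treats the nonlinear problem with noise of amplitude $\delta\to0$, in time windows as long as $e^{1/\delta}$, under a generic condition on the gain peak. We obtain the field through the break-up, Eq. (24), the break-up distance, Eq. (25), and the revival of the recurrence, Eq. (26).

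Several ingredients are borrowed. The construction of homoclinic orbits by Darboux transformations is classical [13,14]. The idea that a breather emerges at a distance set by the local size of its seed appears in [15]. Gumbel delays and doubly logarithmic corrections are familiar from the decay of other unstable states [16,17].

## 2. Analytical stability theory

We write the NLSE as

$$iu_z+\tfrac12u_{tt}+|u|^2u=0. \tag{1}$$

Let $P(s)=(s-a_1)(s-a_2)(s-a_3)$, $R(s)=-sP(s)$ and $e_1=a_1+a_2+a_3$. Unshifted (type B) recurrences have $0<a_1<a_2<a_3$. Shifted (type A) recurrences have $a_3>0$ and $a_2=\bar a_1\notin\mathbb R$. Both are given by [1,3]

$$U=Ve^{i\theta(z)},\quad V=Q(z,t)+iY(z),\quad \theta'=e_1-2Y^2,\quad Y'^2=-4P(Y^2), \tag{2}$$

$$Q_z=Y(b-Q^2),\qquad Q_t^2=\Pi\equiv-(Q^2-b)^2+4Y'Q+4P'(Y^2), \tag{3}$$

with $b=e_1-3Y^2$. Here $Y$ oscillates between $\pm\sqrt{a_0}$, where $a_0$ is the smallest positive root of $P$. Eqs. (3) are compatible because $\Pi_z+Y(b-Q^2)\Pi_Q=-4YQ\Pi$.

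The roots of $\Pi$ are $x_1+x_2+x_3$, with $x_j^2=a_j-Y^2$ and $2x_1x_2x_3=Y'$. They are always simple, and $Q$ oscillates in $t$ between two of them. We place a turning point at $t=0$. Thus $V$ has a period $T=2\pi/\Omega$ in $t$, and its period in $z$ is

$$\Lambda=\int_0^{a_0}\frac{ds}{\sqrt{R(s)}}. \tag{4}$$

A *weak seed* means $a_3=1$ and $a_1,a_2\to a\in(0,1)$, so that $\Omega\to2\sqrt{1-a}$. Type B then passes through $1+\epsilon\cos\Omega t+O(\epsilon^2)$, with $\epsilon=\sqrt{a_2}-\sqrt{a_1}$. Type A passes through the corresponding phase-modulated wave.

Set $u=(V+w)e^{i\theta}$. To first order, $v=(w,\bar w)$ obeys

$$v_z=\mathcal Lv,\qquad \mathcal L=i\sigma_3\left(\tfrac12\partial_t^2+2|V|^2-\theta'+\mathsf C\right),\qquad \mathsf C=\begin{pmatrix}0&V^2\\ \bar V^2&0\end{pmatrix}, \tag{5}$$

where $\sigma_3=\mathrm{diag}(1,-1)$. We treat the two components of $v$ as independent. A perturbation is of *class* $\xi$ if $v(t+T)=e^{i\xi T}v(t)$, so that it contains all the sidebands $\xi+n\Omega$. Let $S(z,z')$ be the propagator of Eq. (5), and let $\mathcal M_\xi$ be the restriction of $\mathcal M=S(\Lambda,0)$ to class $\xi$. We define the gain $g(\xi)$ by writing the spectral radius of $\mathcal M_\xi$ as $e^{g(\xi)\Lambda}$. The power gain is $2g$, as in [7].

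Let us first construct growing modes. The Lax pair is $\psi_t=\mathsf A\psi$, $\psi_z=\mathsf B\psi$, with

$$\mathsf A=\begin{pmatrix}\lambda&V\\-\bar V&-\lambda\end{pmatrix},\qquad 
\mathsf B=i\begin{pmatrix}\lambda^2+\frac{|V|^2-\theta'}2&\lambda V+\frac{V_t}2\\[2pt]-\lambda\bar V+\frac{\bar V_t}2&-\lambda^2-\frac{|V|^2-\theta'}2\end{pmatrix}. \tag{6}$$

For any solution $\psi$, the vector $v=(\psi_1^2,-\psi_2^2)$ solves Eq. (5) [9]. Define a traceless matrix $W$ (compare [3]) by

$$\begin{aligned}
W_{11}&=\lambda^3+\tfrac12(|V|^2-e_1)\lambda-\tfrac i2YQ_t,\\
W_{12}&=V\lambda^2+\tfrac12Q_t\lambda+W_0,\qquad W_{21}=-\bar V\lambda^2+\tfrac12Q_t\lambda-\bar W_0,\\
2W_0&=Y'-2Y^2Q+iY(|V|^2-e_1).
\end{aligned} \tag{7}$$

Substitution of Eqs. (2)–(3) gives $W_t=[\mathsf A,W]$ and $-\det W=P(\lambda^2)$. The matrix $W_z-[\mathsf B,W]$ is traceless, $T$-periodic and solves the same equation in $t$. For generic $\lambda$ it is therefore a multiple of $W$. The multiple vanishes because $\operatorname{tr}W^2$ is constant.

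Hence, for $\nu^2=P(\lambda^2)\ne0$, the solutions with $W\psi=\nu\psi$ form a line that is invariant under both period shifts. They can be written as $\psi=e^{pt+qz}f(z,t)$ with $f$ doubly periodic. The projector onto this line is $(1+W/\nu)/2$. First-order perturbation theory gives $dp/d\lambda$ as the $t$-average of $\operatorname{tr}(W\mathsf A_\lambda)/2\nu$, and $dq/d\lambda$ as the $z$-average of $\operatorname{tr}(W\mathsf B_\lambda)/2\nu$. Evaluating the latter at $t=0$, where $Q_t=0$, we find

$$p'=\frac{\lambda(\lambda^2-m)}{\nu},\qquad q'=i\,\frac{2\lambda^4-e_1\lambda^2-c}{\nu}, \tag{8}$$

with real constants $m$ and $c$.

At $\lambda^2=a_j$, both monodromy matrices of Eq. (6) commute with the nonzero nilpotent matrix $W$, so their eigenvalues are $\pm1$. For imaginary $\lambda$, both $\mathsf A$ and $\mathsf B$ are skew-Hermitian, so $p$ and $q$ are imaginary. In particular, $\operatorname{Re}q$ vanishes at $\lambda^2=0$ and at $\lambda^2=a_0$, which fixes $c$. Denoting the conserved mean power by $\mathcal P$, we have

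$$m=\frac{e_1-\mathcal P}2,\qquad c=\frac1\Lambda\int_0^{a_0}\frac{2s^2-e_1s}{\sqrt{R(s)}}\,ds. \tag{9}$$

Put $s=\lambda^2$. Up to signs and the usual ambiguity of Floquet exponents, the frequency $-2ip$ and the exponent $2q$ of the mode $v$ are

$$\omega(s)=\int_{a_3}^s\frac{x-m}{\sqrt{-P(x)}}\,dx,\qquad \Gamma(s)=\int_{a_3}^s\frac{2x^2-e_1x-c}{\sqrt{R(x)}}\,dx. \tag{10}$$

The growth rate $\sigma(s)=|\operatorname{Re}\Gamma(s)|$ is single-valued, continuous and subharmonic. The mode is bounded in $t$ when $s$ belongs to $\Sigma=\{s\in\mathbb C:\omega(s)\in\mathbb R\}$. Since $p'=\pm1+O(\lambda^{-2})$ at infinity, the distant part of $\Sigma$ lies on the negative axis, where $\sigma=0$.

We now show that there are no other unstable modes. Let $S_0$ be the propagator of $\mathcal L_0=i\sigma_3(\frac12\partial_t^2+2\mathcal P-\theta')$, and set

$$N=(\beta\,\partial_t+\mathsf C)(1-\partial_t^2)^{-1},\qquad \beta=2\int_0^t(|V|^2-\mathcal P)\,dt'.$$

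The terms of order zero cancel in $[\mathcal L_0,N]+\mathcal L-\mathcal L_0$. Thus $(\partial_z-\mathcal L)(1+N)S_0=N_1S_0$, where $N_1$, like $N$, is a combination of $(1-\partial_t^2)^{-1}$ and $\partial_t(1-\partial_t^2)^{-1}$ with smooth periodic coefficients. Duhamel's formula gives

$$\mathcal M=\mathcal M_0+\mathcal K,\qquad \mathcal M_0=S_0(\Lambda,0), \tag{11}$$

where $\mathcal K$ gains one derivative.

In each class, $\mathcal M_0$ is unitary and $\mathcal K$ is compact on the Sobolev spaces $H^k$. After the factor $e^{i\xi t}$ is removed, both are strongly continuous in $\xi$, and the uniform gain of a derivative makes $\mathcal K$ norm continuous. For $|\lambda_F|>1$, the compact operator $(\lambda_F-\mathcal M_0)^{-1}\mathcal K$ is then analytic in $\lambda_F$ and norm continuous in $\xi$.

Analytic Fredholm theory and the operator Rouché theorem [18] now apply. Outside the unit circle, the spectrum of $\mathcal M_\xi$ consists of isolated eigenvalues of finite multiplicity, which vary continuously with $\xi$ when counted with multiplicity. Away from them the resolvent is locally uniformly bounded. By Eq. (11), their generalized eigenvectors are smooth.

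To identify these eigenvectors we use the recursion operator [19],

$$\mathcal Rv=\left(\tfrac12v_{1t}+Vy,\;-\tfrac12v_{2t}-\bar Vy\right),\qquad y_t=\bar Vv_1+Vv_2. \tag{12}$$

Assume $e^{i\xi T}\neq\pm1$, and take for $y$ the unique primitive of class $\xi$. If $v$ solves Eq. (5), then $y_z=\frac i2(\bar Vv_{1t}-\bar V_tv_1+V_tv_2-Vv_{2t})$, and substitution shows that $\mathcal Rv$ also solves Eq. (5). So $\mathcal R$ preserves each unstable generalized eigenspace of $\mathcal M_\xi$.

The equation $\mathcal Rv=\lambda v$ says that $\mathsf Z=\left(\begin{smallmatrix}y&v_1\\v_2&-y\end{smallmatrix}\right)$ solves $\mathsf Z_t=[\mathsf A,\mathsf Z]$. The multipliers of this equation are $1$ and $e^{\pm2pT}$. Therefore $v$ is a multiple of a squared eigenfunction with $e^{2pT}=e^{i\xi T}$.

It remains to exclude Jordan blocks. Pair the classes $\xi$ and $-\xi$ by

$$\{v,\tilde v\}=\frac1T\int_0^T(v_1\tilde v_2-v_2\tilde v_1)\,dt.$$

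Integration by parts shows that Eq. (5) conserves this pairing and that $\mathcal R$ is symmetric with respect to it. Let $\varphi$ be the Lax solution belonging to $-\nu$, with $\det(\psi,\varphi)=1$, and put $\tilde v=(\varphi_1^2,-\varphi_2^2)$. Then $\{v,\tilde v\}$ is minus the mean of $\psi_1\varphi_2+\psi_2\varphi_1=W_{11}/\nu$, that is, $\{v,\tilde v\}=-p'$. A Jordan block of $\mathcal R$ would force $p'=0$, which by Eq. (8) concerns only finitely many classes.

In every other class, the unstable generalized eigenspaces thus have a basis of squared eigenfunctions, one for each point $(\lambda,\nu)$ with $e^{2pT}=e^{i\xi T}$ and $\operatorname{Re}q>0$. The finitely many exceptional classes follow by continuity, because $p$ is an open map and the unstable part of $\Sigma$ is bounded. This proves our first result.

*For every recurrence of type A or B and every real $\xi$, the multipliers outside the unit circle are exactly the numbers $e^{2q\Lambda}$ with $e^{2pT}=e^{i\xi T}$ and $\operatorname{Re}q>0$. In particular,*

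$$g(\xi)=\max\{\sigma(s):\ \omega(s)\in\pm\xi+\Omega\mathbb Z\}. \tag{13}$$

The peak gain $\gamma=\max_\Sigma\sigma$ is positive, since $(0,a_0)\subset\Sigma$ and $\operatorname{Re}\Gamma$ is not constant there.

For type B the result can be made fully explicit. Let $K$ and $E$ be the complete elliptic integrals, and put $k^2=(a_2-a_1)/(a_3-a_1)$. The roots of $\Pi$ give $T=2K(k)/\sqrt{a_3-a_1}$. The reality of $\omega$ at $a_1$ and $a_2$ gives $m=a_3-(a_3-a_1)E(k)/K(k)\in(a_1,a_2)$. The maximum principle for $\operatorname{Im}\omega$ in the upper half-plane then shows that $\Sigma=(-\infty,a_1]\cup[a_2,a_3]$. As $s$ decreases along $\Sigma$, the frequency increases from zero, and Legendre's relation gives $\omega(a_2)=\omega(a_1)=\Omega$.

On $0\le s\le a_1$, introduce

$$\mu^2=a_2(a_3-a_1),\qquad \kappa^2=\frac{a_1(a_3-a_2)}{\mu^2},\qquad \operatorname{sn}^2(\tau,\kappa)=\frac{a_2(a_1-s)}{a_1(a_2-s)}. \tag{14}$$

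Then $ds/\sqrt R=-2\,d\tau/\mu$, and

$$\frac{d}{ds}\frac{2\sqrt R}{a_2-s}=\frac{2s^2-e_1s+a_2a_3-\mu^2\operatorname{dn}^2\tau}{\sqrt R}.$$

It follows that $\Lambda=2K(\kappa)/\mu$ and $c=\mu^2E(\kappa)/K(\kappa)-a_2a_3$. In terms of Jacobi's zeta function $Z$,

$$\sigma(s)=\frac{2\sqrt{R(s)}}{a_2-s}-2\mu Z(\tau,\kappa),\qquad 0\le s\le a_1. \tag{15}$$

The formula on $a_2\le s\le a_3$ is obtained by the reflection $(s,a_1,a_2)\to(a_3-s,\,a_3-a_2,\,a_3-a_1)$. Indeed, the reflection preserves $R$ and the form $2s^2-e_1s+\mathrm{const}$ of the numerator in Eq. (10), and the constant is again fixed by the vanishing of $\sigma$ at both ends.

The gain therefore has two lobes, on $0<\omega<\Omega$ and $\Omega<\omega<\omega(0)$. Each has a single nondegenerate maximum, located at $s_\pm=(e_1\pm\sqrt{e_1^2+8c})/4$. The first lobe covers every nonzero class, so a type B recurrence is unstable in every window of two or more modulation periods. In a window of one period, it is exponentially unstable exactly when $\omega(0)>2\Omega$.

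For a weak seed, write $\omega=2\cos\phi$ and $\Omega=2\cos\Phi$, with $\phi\ne\Phi$ fixed in $(0,\pi/2)$. Then $s=\sin^2\phi+O(\epsilon)$ and $1-\kappa^2=O(\epsilon)$. On the lobe $s<a_1$, put $x=K(\kappa)-\tau$. Eq. (14) gives $\tanh x=\tan\phi/\tan\Phi+O(\epsilon)$, while $Z(\tau)=\kappa^2\operatorname{sn}x\operatorname{cd}x-Z(x)=x/K(\kappa)+O(\epsilon)$. Together with its reflection, this yields

$$\sigma=\omega\sqrt{1-\frac{\omega^2}4}-\frac2\Lambda\ln\left|\frac{\sin(\Phi+\phi)}{\sin(\Phi-\phi)}\right|+O(\epsilon). \tag{16}$$

This is the CW gain minus a fixed loss per recurrence.

These formulas account for both discrepancies reported in [7]. For a weak seed with $1<\Omega<2$, the exact gain *vanishes* at the seed frequency, whereas the truncation predicted a peak $g\simeq0.8$ there for $\Omega=\sqrt2$. For $\Omega=1$, the detuning $0.25$ belongs to the same class as $-1.75$. With the value $\Lambda=8.24$ of [7], the two leading terms of Eq. (16) give $g\approx0.69$ for this class, against $0.41$ from the truncation. The simulations of [7] indeed show growth faster than the truncated rate after the first period.

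## 3. Nonlinear results

From now on we assume that the gain peak is nondegenerate:

**(H)** The maximum $\gamma$ of $\sigma$ on $\Sigma$ is attained at a single point $s_*>0$, where $R>0$, $\omega'\neq0$, $\sigma''<0$ and $2\omega\notin\Omega\mathbb Z$.

Condition (H) holds for all sufficiently weak seeds of either type, provided that the limiting value of $2\sqrt2/\Omega$ is not an integer. In that limit $\mathcal P\to1$ and the weight in Eq. (9) concentrates at $s=a$, so $m\to a$ and $c\to-a$. Hence $\omega\to\pm2\sqrt{1-s}$ and $\Gamma\to\pm2\sqrt{s(1-s)}$, locally uniformly away from $s=a$. Since $a\ne1/2$, subharmonicity keeps $\sigma$ below a constant smaller than one near $a$. All maximizers therefore tend to $s=1/2$, where $\Sigma$ is a real segment, $\sigma''<0$ and $|\omega|\to\sqrt2$.

Condition (H) also holds for almost every type B recurrence. The functions $\sigma(s_+)-\sigma(s_-)$ and $2\omega(s_\pm)/\Omega$ are analytic in the $a_j$. The weak-seed limit shows that the first is not identically zero and that the others are not constant.

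We take a periodic window whose length $L$ is a multiple of $T$, and the input

$$u(0,t)=V(0,t)+\frac{\delta}{\sqrt L}\sum_{\omega\in2\pi\mathbb Z/L}h(\omega)\,n_\omega e^{i\omega t},\qquad \sqrt\ell\le L\le e^{1/\delta}, \tag{17}$$

where $\ell=\ln(1/\delta)$ and $\theta(0)=0$. The $n_\omega$ are independent standard complex Gaussians. The fixed filter $h$ is smooth, compactly supported, and equal to one on a sufficiently wide band. The solution $u$ is smooth and global, as always for Eq. (1) with smooth periodic data. All constants below are independent of $\delta$ and $L$, and $\asymp$ means equality up to such constants.

We first construct the exact orbit that grows out of the fastest mode. Let $\psi=e^{pt+qz}f$ be the growing Lax solution at $\lambda_*=\sqrt{s_*}$, with $2p=i\omega_*$ and $2q=\Gamma_*$, so that $\operatorname{Re}\Gamma_*=\gamma$. For any Lax solution $\chi$ at $\lambda_*$, the Darboux matrix $\lambda+\lambda_*-2\lambda_*\chi\chi^\dagger/|\chi|^2$ maps Lax solutions for $V$ to those for the new field $V+4\lambda_*\chi_1\bar\chi_2/|\chi|^2$ [13].

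Apply this once with $\chi=\psi$. The image of $\varphi$ and the $\lambda$-derivative of the image of $\psi$ show that the new system has the solutions

$$\chi=\zeta\psi+\bigl[1+2\lambda_*\zeta\det(\psi,\psi_\lambda)\bigr]\frac{(-\bar\psi_2,\bar\psi_1)}{|\psi|^2},\qquad \zeta\in\mathbb C.$$

A second transformation with this $\chi$ gives the exact solution $e^{i\theta}[V+F(z,t,X)]$ of Eq. (1), where $X=4\lambda_*\zeta e^{i\omega_*t+\Gamma_*z}$ and

$$F(z,t,X)=\frac{X\bar Df_1^2-\bar XD\bar f_2^{\,2}+|X|^2|f|^2f_1\bar f_2/(2\lambda_*)}{|D|^2+|X|^2|f|^4/(16\lambda_*^2)},\qquad D=1+\tfrac12X\det(f,f_\lambda). \tag{18}$$

The function $F$ is doubly periodic in $(z,t)$. It is smooth in $X$ on the whole Riemann sphere, as division by $|X|^2$ shows. We write $F=F_1+F_2$, with $F_1=Xf_1^2-\bar X\bar f_2^{\,2}$ and $F_2=O(|X|^2)$.

At $X=\infty$ we obtain another doubly periodic solution, $U_+=e^{i\theta}[V+F(z,t,\infty)]$. In that limit each transformation uses an eigenvector of the current matrix $W$, and so conjugates $W$ into a polynomial matrix with the same determinant. The smooth focusing solutions with a given nonsingular genus-two curve form a single torus, swept out by shifts of $z$, $t$ and the phase [20]. Hence $U_+$ is a shifted copy of $U$.

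Next we need a growth bound that is uniform in the window length. We use the modulation spaces $\mathcal X^k$, with norms $\|w\|_k=\sum_j(1+|j|)^k\|w_j\|_\infty$, where $w=\sum_jw_j$ is a smooth decomposition into frequency bands of unit width. The space $\mathcal X^0$ is a Banach algebra, and $C_b^{k+2}\subset\mathcal X^k\subset C_b^k$. Free propagation has norm $O((1+z)^{1/2})$ on each $\mathcal X^k$ [21]. The derivation of Eq. (11) applies in these spaces too, so $\mathcal K$ maps $\mathcal X^k$ into $\mathcal X^{k+1}$. We claim that, for every $\gamma'>\gamma$,

$$\|S(z,z')v\|_0\le Ce^{\gamma'(z-z')}\|v\|_0,\qquad z\ge z'. \tag{19}$$

The resolvent bounds of Section 2, Cauchy's formula and the decomposition into classes give this rate on every $H^k(\mathbb R)$. Let $v$ be supported in $|t-t_0|\le1$. Since $[t,\mathcal L]=-i\sigma_3\partial_t$, two applications of Duhamel's formula give

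$$\|(1+|t-t_0|^2)S(z,0)v\|_{H^3}\le C(1+z)^2e^{\gamma'z}\|v\|_{H^5}.$$

Summation over a partition of unity in $t$ gives the same bound from $C_b^5$ to $C_b^2$, and therefore from $\mathcal X^5$ to $\mathcal X^0$.

To recover the five derivatives, expand $(\mathcal M_0+\mathcal K)^n$. The terms with at most four factors $\mathcal K$ have a total norm polynomial in $n$. The others regroup into $O(n^5)$ terms $\mathcal M^{n_0}\mathcal K\mathcal M_0^{n_1}\cdots\mathcal K\mathcal M_0^{n_5}$, in which $\mathcal M^{n_0}$ acts on $\mathcal X^5$. Polynomial factors are absorbed because $\gamma'>\gamma$ is arbitrary. This proves Eq. (19).

Let us now find the solution $w_{\rm lin}$ of Eq. (5) generated by the noise. Choose a small interval $I$ around $\omega_*$, disjoint from $-I$ modulo $\Omega$. By (H) and the multiplicity count of Section 2, each class $\xi\in I$ has a simple dominant multiplier $e^{\Gamma_\xi\Lambda}$. Here $\Gamma_\xi$ is smooth and $\gamma-\operatorname{Re}\Gamma_\xi\asymp(\xi-\omega_*)^2$.

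An input $v_0$ of this class evolves into $-\{v_0,\tilde v\}v/p'$, plus a remainder $O(e^{\gamma_1z})$ in every $H^k$, with $\gamma_1<\gamma$. The classes in $-I$ follow by complex conjugation, and all other classes contribute only such remainders. These bounds are uniform in $\xi$, again by Cauchy's formula. Projecting the noise in this way defines

$$X(z,t)=\frac\delta{\sqrt L}\sum_{\xi\in I\cap2\pi\mathbb Z/L}G_\xi\,e^{i\xi t+\Gamma_\xi z}. \tag{20}$$

Each $G_\xi$ is a linear combination of the $n_\omega$ with $\omega\equiv\xi$ and the $\bar n_\omega$ with $\omega\equiv-\xi$ modulo $\Omega$. The $G_\xi$ are thus independent circular Gaussians. Their variance is smooth in $\xi$, and it is positive on $I$ once the noise band contains a nonzero Fourier component of $\tilde v$.

Define

$$d_1=X_t-i\omega_*X,\qquad d_2=X_z-\Gamma_*X,\qquad \rho=w_{\rm lin}-F_1(z,t,X).$$

Apart from the slower remainders, each term in these three fields carries an extra factor $O(|\xi-\omega_*|)$. For $z=O(\ell)$, the spacing $2\pi/L$ is $O((1+z)^{-1/2})$. Comparison of the sums with Gaussian integrals therefore gives

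$$\mathbb E|X|^2\asymp\frac{\delta^2e^{2\gamma z}}{(1+z)^{1/2}},\qquad \mathbb E\left(|d_1|^2+|d_2|^2+|\rho|^2\right)\le\frac{C\delta^2e^{2\gamma z}}{(1+z)^{3/2}}. \tag{21}$$

The upper bounds also hold for any fixed number of derivatives in $z$ and $t$.

Put $A(z)=\delta e^{\gamma z}(1+z)^{-1/4}\sqrt{\ln L}$. Define $z_1$ and $z_2$ by $A(z_1)=1$ and $A(z_2)=\ell^\alpha$, with a small constant $\alpha>0$ to be fixed below. Then $z_1\asymp\ell$ and $z_2-z_1\le(2\alpha/\gamma)\ln\ell$.

By Sobolev embedding and Gaussian concentration [22], the supremum of each of these fields on a unit square exceeds $x$ times its scale in Eq. (21) with probability at most $2e^{-x^2/C}$. There are $O(\ell L)=O(L^3)$ such squares. With probability $1-O(1/L)$ we thus have, for all $z\le z_2$,

$$\|X\|_{C^4}\le CA,\qquad \|d_1\|_{C^4}+\|d_2\|_{C^4}+\|\rho\|_{C^4}\le CA(1+z)^{-1/2}, \tag{22}$$

the norms being taken in $t$. We work on this event.

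The full perturbation obeys $w_z=\mathcal Lw+\mathcal N(w)$, where $\mathcal N(w)=i(2V|w|^2+\bar Vw^2+|w|^2w)$ and we identify $w$ with $(w,\bar w)$. We compare it with

$$w_{\rm app}=w_{\rm lin}+F_2(z,t,X)=F(z,t,X)+\rho.$$

When $X$ is a multiple of $e^{i\omega_*t+\Gamma_*z}$, Eq. (18) is exact, and so $(\partial_z-\mathcal L)F_2=\mathcal N(F)$. For the random field (20), the chain rule adds terms that each contain $d_1$, $\partial_td_1$ or $d_2$, together with a factor vanishing with $X$ and $X_t$. The only other error is $\mathcal N(F+\rho)-\mathcal N(F)$. By Eq. (22), the residual of $w_{\rm app}$ is therefore at most $CA^2(1+A)^{C}(1+z)^{-1/2}$ in $C^2_b$, and hence in $\mathcal X^0$.

Let $r=\|w-w_{\rm app}\|_0$, so that $r(0)\le CA(0)^2$. On $[0,z_1]$, as long as $r\le A$, Eq. (19) with $\gamma'=3\gamma/2$ gives

$$r(z)\le Ce^{\gamma'z}A(0)^2+C\int_0^ze^{\gamma'(z-z')}\left[A\,r+\frac{A^2}{\sqrt{1+z'}}\right]dz'. \tag{23}$$

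Since $\int_0^{z_1}A\,dz\le C$ and $\gamma'<2\gamma$, Gronwall's inequality yields $r\le CA^2(1+z)^{-1/2}$. This is $O(\ell^{-1/2})A$, so the condition $r\le A$ persists up to $z_1$.

On $[z_1,z_2]$, Eq. (22) implies $|X_t|+|X_{tt}|\le C(1+|X|)$. The first two derivatives of $X$ are thus bounded where $|X|\le1$, and those of $1/X$ are bounded elsewhere. Since $F$ is smooth on the sphere, $\|w_{\rm app}\|_0\le C$. As long as $r\le1$, a second use of Gronwall's inequality gives

$$r\le Ce^{C(z_2-z_1)}\ell^{C\alpha-1/2}\le C\ell^{C'\alpha-1/2}.$$

We fix $\alpha<1/6$ with $C'\alpha<1/6$. This proves our second result.

*Under (H), with probability tending to one as $\delta\to0$, uniformly over the windows (17),*

$$\sup_{0\le z\le z_2}\ \sup_t\ \bigl|u-U-e^{i\theta}F\bigl(z,t,X(z,t)\bigr)\bigr|\le\ell^{-1/3}. \tag{24}$$

We turn to the break-up distance $z_b$, defined as the first $z$ at which $\sup_t|u-U|$ reaches a small fixed threshold $\eta$. Always $|F|\le C|X|$. Conversely, $X(t+T)=e^{i\omega_*T}X(t)+o(1)$, with $e^{2i\omega_*T}\ne1$. The values of $F_1$ at $t$ and $t+T$ therefore control both $Xf_1^2$ and $Xf_2^2$, and hence $X$. For small $\eta$, it follows that $z_b$ lies between the first distances at which $\sup_t|X|$ reaches two fixed positive levels.

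By Eq. (22), neither level is reached before $z_1-C$. From there up to $z_2$, integration of the bound on $d_2$ gives $X(z,t)=e^{\Gamma_*(z-z_1)}X(z_1,t)+o(1)$. It thus suffices to show that

$$\sup_t|X(z_1,t)|^2\asymp\frac{\ln(2+L/\sqrt\ell)}{\ln L},$$

with probability as close to one as desired for suitable constants. Such a value places both crossings within $O(\ln\ln\ell)$ of $z_1$, well before $z_2$.

The variance of $X(z_1,t)$ is $\asymp1/\ln L$. The upper bound follows as in Eq. (22), applied to the envelope $e^{-i\omega_*t}X$ on intervals of length $\sqrt\ell$. For the lower bound, the weights $\mathbb E|G_\xi|^2e^{2z_1\operatorname{Re}\Gamma_\xi}$ have total variation comparable to their maximum. Summation by parts then bounds the correlation coefficient at separation $\Delta t\le L/2$ by $C\sqrt\ell/\Delta t$. So there are $J\asymp L/\sqrt\ell$ points with mutual correlations at most $1/2$. Slepian's inequality [22] compares the real parts of $X$ there with equally correlated Gaussians, whose maximum is of order $\sqrt{\ln J}$ standard deviations. If $J$ is bounded, a single point suffices.

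Inserting $\gamma z_1=\ell+\frac14\ln\ell-\frac12\ln\ln L+O(1)$, we conclude that *the break-up distance is*

$$z_b=\frac1\gamma\left[\ln\frac1\delta+\frac14\ln\ln\frac1\delta-\frac12\ln\ln\left(2+\frac L{\sqrt{\ln(1/\delta)}}\right)\right]+O(1), \tag{25}$$

*where the remainder is bounded in probability, uniformly over the windows (17).* The number of intact recurrence periods is $z_b/\Lambda$. The second term comes from gain narrowing, and the third from the largest noise fluctuation in the window.

Eq. (24) also describes what follows the break-up. Suppose that $\ln L\le\ell^\alpha$, which allows arbitrarily many correlation times $\sqrt\ell$. Set $z_*=(\ell+\frac14\ln\ell)/\gamma$. Then $z_2-z_*\ge(\alpha/2\gamma)\ln\ell-C$, so the interval $[z_*,z_2]$ contains an unbounded number of FPU periods. By Eq. (21), the Gaussian $X(z,t)$ tends in probability to zero if $z-z_*\to-\infty$, and to infinity if $z-z_*\to+\infty$.

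The function $F$ is bounded and continuous on the sphere. Moreover, the mean power of $u$ is conserved and has a bounded second moment, so the event on which Eq. (24) fails contributes nothing in the limit. *Therefore, for $0\le z\le z_2$,*

$$\begin{aligned}
\mathbb E\,\frac1L\int_0^L|u-U|^2\,dt&\to0\quad\text{if }z-z_*\to-\infty,\\
\mathbb E\,\frac1L\int_0^L|u-U_+|^2\,dt&\to0\quad\text{if }z-z_*\to+\infty.
\end{aligned} \tag{26}$$

The recurrence revives as the shifted copy $U_+$, and the shifts do not depend on the noise realization.

Between these two regimes, $|X(z,t)|^2=e^{2\gamma(z-z_*)}|X(z_*,t)|^2+o(1)$ in probability, and $|X(z_*,t)|^2$ is exponentially distributed. At a given $t$, the distance at which $|X|$ crosses one therefore has an asymptotically Gumbel law with standard deviation $\pi/(2\sqrt6\,\gamma)$. This spread does not depend on the noise level, so the first break-up occupies a bounded range of distances even after averaging over the noise.

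## 4. Conclusions

We have obtained the complete Floquet gain of the doubly periodic FPU recurrences of the NLSE in terms of elliptic integrals. Under condition (H), we have also determined the noisy field through its first break-up, and the break-up distance up to a bounded error. In the weak-noise limit, and for windows with $\ln L\le\ell^\alpha$, this first break-up is transient. Any thermalization of the kind seen in [7,8] must then come from later events, about which we make no claim.

The nonlinear results are asymptotic in $\ln(1/\delta)$, and we have not estimated how weak the noise must be for the revival to be visible. They exclude degenerate gain peaks, such as the equal lobes of type B at $a_3=a_1+a_2$. All our results concern the exact recurrences, whose weak-seed inputs differ from a pure three-wave input at order $\epsilon^2$. Extending them to other inputs and to the later break-ups is a natural next step.
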